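\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\Z{\mathbb{Z}}
\let\eps\varepsilon

\begin{document}

\title{Small advantages in coalescence on the real line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Divide the real line into alternately red and blue intervals of independent lengths, with one length distribution for each colour, and repeatedly change the colour of any interval that is shorter than both of its neighbours. Holroyd asked for natural conditions on the two distributions under which one colour takes over the line. We give two such conditions for non-atomic distributions with finite means. Blue wins if its distribution differs from the red one and dominates it in the hazard rate order. Blue also wins if its lengths are obtained by stretching the red lengths, for instance by multiplying them by a constant greater than $1$. In both cases the advantage may be arbitrarily small. We further prove that stochastic dominance does not suffice, and that every finite tournament describes the pairwise contests between some family of distributions. This establishes two claims of Balister, Bollob\'as, Lee and Narayanan that previously rested on Monte Carlo simulation.
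\end{abstract}

\maketitle

\section{Introduction}

This paper is about a competition between two colours on the real line. Let $\P_R$ and $\P_B$ be probability distributions on $(0,\infty)$ with finite means $\mu_R$ and $\mu_B$. Let $\Delta=\Delta(\P_R,\P_B)$ be a colouring of the line by alternately red and blue intervals whose lengths are independent, with distributions $\P_R$ and $\P_B$ respectively. In \emph{linear coalescence}, an interval that is shorter than both of its neighbours is \emph{recoloured}: it takes their colour and merges with them. Recolourings are performed one after another, and none that becomes available is postponed forever.

Balister, Bollob\'as, Lee and Narayanan~\cite{BBLN} showed that the order of the recolourings is immaterial, and that one of three outcomes occurs almost surely. Either every point is eventually red, or every point is eventually blue, or every point changes colour infinitely often. In the first two cases the colour in question \emph{wins}, and the third case is a \emph{tie}. Equal distributions tie by symmetry. The following question, raised by Holroyd in 2010, is the central problem of~\cite{BBLN}.

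\begin{problem}\label{prob}
Which natural relations between $\P_R$ and $\P_B$ force a given colour to win?
\end{problem}

The model comes from statistical physics, where it describes the late stages of phase separation in one dimension; see Nagai and Kawasaki~\cite{NK} and Bray, Derrida and Godr\`eche~\cite{BDG}. It also generates the stable matching of the endpoints of the intervals~\cite{HPPS}. When $\P_R=\P_B$, the evolution of the length distribution can be linearised, and its convergence to a self-similar form is well understood through the work of Gallay and Mielke~\cite{GM} and Menon, Niethammer and Pego~\cite{MNP}. Faggionato, Roberto and Toninelli~\cite{FRT} proved related results for hierarchical coalescence processes.

Much less is known when $\P_R\ne\P_B$. Bray and Derrida~\cite{BD} linearised the evolution about the symmetric self-similar solution, and predicted that a small excess of one colour grows like the power $0.399\ldots$ of the length scale. One might therefore expect any reasonable advantage to be decisive. However, it was shown in~\cite{BBLN} that a much larger mean does not ensure victory. Simulations reported there also indicate that stochastic dominance does not ensure it, and that winning is not a transitive relation. The main positive result of~\cite{BBLN} requires a large advantage: the red lengths must be dominated by a certain Pareto distribution, and the blue lengths must dominate a shifted exponential distribution with a much larger mean.

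Here we answer Problem~\ref{prob} with conditions that place no lower bound on the size of the advantage. The starting point is that the process, though not monotone in the lengths of the intervals, is monotone in the positions of their endpoints. Interchanging the lengths of two adjacent intervals moves a single endpoint, and the effect of this move can be followed exactly.

\section{Our results}

Throughout the paper, $\P_R$ and $\P_B$ are non-atomic and have finite means, and $R$ and $B$ denote independent random variables with these distributions.

We say that $\P_B$ dominates $\P_R$ in the \emph{hazard rate order} if
\begin{equation}\label{e:hr}
\P(B>y)\,\P(R>x)\ge \P(R>y)\,\P(B>x)\qquad\text{for all }0\le x\le y.
\end{equation}
In other words, $B$ stochastically dominates $R$, and continues to do so when both are conditioned to exceed any given value. Condition~\eqref{e:hr} holds, for example, if the ratio of the blue density to the red density is non-decreasing; see~\cite{SS}. Our main result is that this condition decides the contest.

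\begin{theorem}\label{t:hr}
If $\P_B$ dominates $\P_R$ in the hazard rate order and $\P_B\ne\P_R$, then blue wins almost surely.
\end{theorem}

Our second condition is geometric. We call $\P_B$ a \emph{stretching} of $\P_R$ if it is the distribution of $R+\zeta(R,U)$, where $U$ is a random variable independent of $R$, and the function $\zeta\ge0$ is non-decreasing in its first argument.

\begin{theorem}\label{t:stretch}
If $\P_B$ is a stretching of $\P_R$ and $\P_B\neq\P_R$, then blue wins almost surely.
\end{theorem}

Two special cases are worth stating separately.

\begin{corollary}
Let $\P_R$ be arbitrary. If $\P_B$ is the distribution of $cR$, then red wins for $0<c<1$, there is a tie for $c=1$, and blue wins for $c>1$. If $\P_B$ is the distribution of $R+Z$, where $Z\ge0$ is independent of $R$ and $0<\E Z<\infty$, then blue wins.
\end{corollary}

Next, we show that the hypotheses of Theorems~\ref{t:hr} and~\ref{t:stretch} cannot be weakened to stochastic dominance. The following statement appears as Claim~2.3 of~\cite{BBLN}, where it is supported by simulation.

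\begin{theorem}\label{t:dom}
For every $Q>0$, there are distributions such that $\P_R$ stochastically dominates $\P_B$ strictly and $\mu_R>Q\mu_B$, and yet blue wins almost surely.
\end{theorem}

Write $\P_1\rhd\P_2$ if a colour with distribution $\P_1$ wins against a colour with distribution $\P_2$. Claim~2.4 of~\cite{BBLN}, again supported by simulation, says that $\rhd$ contains a cycle of length three. We prove that it contains every finite tournament.

\begin{theorem}\label{t:tour}
For every tournament on $\{1,\dots,n\}$, there are distributions $\P_1,\dots,\P_n$ such that $\P_i\rhd\P_k$ precisely when $i$ beats $k$ in the tournament.
\end{theorem}

In particular, no numerical score attached to individual distributions can determine the winner. None of our proofs uses a computer.

The paper is arranged as follows. Section~\ref{s:pre} sets up the process in continuous time and derives a winning criterion from the renormalisation theorem of~\cite{BBLN}. In Section~\ref{s:int}, we express the excess of blue over red in terms of the effect of a single local change. In Section~\ref{s:fold}, we show that this effect grows without bound for as long as the contest is undecided. Theorems~\ref{t:hr} and~\ref{t:stretch} are proved in Section~\ref{s:main}, and Theorems~\ref{t:dom} and~\ref{t:tour} in Section~\ref{s:near}. We end with some open problems in Section~\ref{s:conc}.

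\section{Preliminaries}\label{s:pre}

A \emph{word} is a finite sequence of consecutive intervals, and $|W|$ denotes the total length of a word $W$. A \emph{block} is a red interval together with the blue interval that follows it. We index the blocks of $\Delta$ by $\Z$, and write $\mu_0=\mu_R+\mu_B$. In all the random colourings that we use, almost surely no boundary-point lies midway between two others.

\subsection*{Continuous time}
At time $t>0$, delete any two consecutive boundary-points at distance exactly $t$, and recolour the interval between them. The resulting colouring $\Delta_t$ has all its intervals longer than $t$. We apply the same rule to words and half-lines \emph{on their own}; their endpoints may then be deleted like any other boundary-point.

Up to any fixed time $T$, the evolution is local. Indeed, choose $L$ so that one distribution gives positive mass to $(L,\infty)$ and the other to $(0,L)$. A \emph{barrier} is a word of length greater than $T$ whose intervals are alternately longer and shorter than $L$, the first and last being long. Whatever lies outside it, its short intervals are all recoloured before time $L$ and its long ones are not. Hence the two sides of a barrier do not interact up to time $T$. The distance from a given block to the nearest barrier on either side has finite mean. Thus $\Delta_t$ is well defined, and since the order of the recolourings is immaterial~\cite[Lemmas 3.1 and 3.2]{BBLN}, the outcome is determined by $(\Delta_t)_{t\ge0}$.

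Let $M_t$ be the expected blue length minus the expected red length that $\Delta_t$ has within block $0$. Then $|M_t|\le\mu_0$, and $M_t\to-\mu_0$ if red wins.

While a boundary-point survives, its two sides evolve separately. We need the following converse.

\begin{lemma}\label{l:shield}
Let $W$ be a word or a half-line whose endpoints survive until time $t$ when it evolves on its own. Then, up to time $t$, the interior of $W$ evolves in the same way whatever lies outside it, and whether or not its endpoints are present.

Furthermore, if a point $p$ survives until time $t$ in the half-line to its right, and a point $p'>p+t$ survives until time $t$ in the half-line to its left, then both survive until time $t$ in the word $[p,p']$.
\end{lemma}

\begin{proof}
Any interior boundary-point present just before a time $s\le t$ is further than $s$ from the endpoints of $W$. It therefore cannot be paired with a point outside the interior, and no interval reaching an endpoint is recoloured. This gives the first assertion.

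For the second, suppose that $p$, say, is the first of the two to be deleted in $[p,p']$, and that this happens by time $t$. Its partner is an interior point. By the first assertion, the same deletion takes place in the half-line to the right of $p$, a contradiction.
\end{proof}

\subsection*{Erosion}
A half-line has \emph{type $R$} if its lengths, read from the endpoint outwards, are independent with distributions $\P_R,\P_B,\P_R,\dots$; type $B$ is defined analogously. The type refers to the distributions only, and not to the colours. Let $\theta_R(t)$ and $\theta_B(t)$ be the probabilities that the endpoint of a half-line of the given type survives until time $t$. These functions are continuous, since the time of deletion is a sum of lengths.

To \emph{erode} a half-line, we let it evolve with one change. Whenever its endpoint is due to be deleted together with a point $p'$, we discard the interval between them and keep $p'$ as the new endpoint. We call this a \emph{jump}. A jump at time $\tau$ discards a length $\tau$. It discards an odd number of original intervals, so it changes both the type and the colour of the first interval.

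Call a word \emph{solid} if, on its own, its two endpoints are deleted together. For a set $E$ of lengths, let
\[
\alpha(E)=\sum_{n\ge1}\P\big(\text{the word }R_1B_1\cdots B_{n-1}R_n\text{ is solid and has length in }E\big),
\]
where the $R_i$ and $B_i$ are independent copies of $R$ and $B$. Define $\beta$ in the same way with the colours interchanged.

By Lemma~\ref{l:shield}, the first jump discards the word $W$ if and only if $W$ is solid and the half-line beyond $W$ does not jump by time $|W|$. Thus $-d\theta_R=\theta_B\,d\alpha$ and $-d\theta_B=\theta_R\,d\beta$. Moreover, after a jump at time $\tau$, what remains is a fresh half-line of the other type, conditioned not to jump by time $\tau$. It follows that, while $\theta_R\theta_B>0$, the type is a two-state Markov chain. It leaves the states $R$ and $B$ with the non-atomic intensity measures
\begin{equation}\label{e:rates}
r=-d\log\theta_R=\frac{\theta_B}{\theta_R}\,\alpha
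\qquad\text{and}\qquad
b=-d\log\theta_B=\frac{\theta_R}{\theta_B}\,\beta
\end{equation}
respectively. We write $\nu=r+b$.

Lemma~\ref{l:shield} also gives the familiar renewal structure of $\Delta_t$; compare~\cite{BDG,BBLN}. A word of $\Delta$ is an interval of $\Delta_t$ precisely when the two half-lines outside it have not jumped by time $t$ and, on its own, the word retains just its endpoints. These conditions involve disjoint sets of lengths, so we have the following facts.

\begin{itemize}
\item The intervals of $\Delta_t$ have independent lengths. Write $R^t$ and $B^t$ for a red and a blue one. Then $R^t$ is distributed as the first interval, at time $t$, of a half-line of type $R$ conditioned not to have jumped; similarly for $B^t$.
\item There are $1/\mu_t$ intervals of each colour per unit length, where
\begin{equation}\label{e:mu}
\mu_t=\E R^t+\E B^t=\frac{\mu_0}{\theta_R(t)\theta_B(t)}\ge2t,\qquad \nu(s,t]=\log\frac{\mu_t}{\mu_s}.
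\end{equation}
\item Per unit length, red and blue intervals are recoloured with intensities $r(d\tau)/\mu_\tau$ and $b(d\tau)/\mu_\tau$ respectively.
\item Given an interval that is present at time $t$, or that is recoloured at time $t$, the half-lines on its two sides are independent, and are conditioned only on not having jumped by time $t$.
\end{itemize}

If $\mu_t=\infty$, then no boundary-points remain at time $t$, so this cannot happen in a tie.

The jumps of a half-line may be embedded in a Poisson process of intensity $\nu$. Hence the length $\lambda$ that it discards in any period ending at time $t$ satisfies $\E\lambda\le e_t$ and $\E\lambda^2\le e_t^2+te_t$, where
\begin{equation}\label{e:erode}
e_t=\int_0^t\tau\,\nu(d\tau)=\int_0^t\log\frac{\mu_t}{\mu_s}\,ds\le t+t\log\frac{\mu_t}{2t}.
\end{equation}

\subsection*{A winning criterion}
The \emph{closure} of a word $W$ is the result of performing all possible recolourings inside $W$, the two end intervals never being recoloured. Call $W$ \emph{blue-good} if its closure contains a blue interval that comes within $|W|/5$ of both ends, and define \emph{red-good} similarly. Let $S_n$ be the length of $n$ consecutive blocks, and let $q(n)$ be the probability that they do not form a blue-good word. We use Theorem~4.2 of~\cite{BBLN} with the admissible parameters $(1/5,10/9,12)$, for which it reads as follows.

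\begin{theorem}[\cite{BBLN}]\label{t:BBLN}
Fix $n\ge1$, and suppose that $\P(L_i<S_{12^in}<10L_i/9)\ge1-\eta_i$ for all $i\ge0$. Set $q_0=q(n)$ and $q_{i+1}=21q_i^2+12\eta_i$. If $\sum_iq_i<\infty$, then blue wins almost surely.
\end{theorem}

\begin{corollary}\label{c:win}
Suppose that $q(n)\le1/50$, and that for every $m\ge n$ there is an $s_m>0$ with $\P(|S_m/s_m-1|\ge1/20)\le1/2000$. Then blue wins almost surely.
\end{corollary}

\begin{proof}
By the law of large numbers, we may take $s_m=m\mu_0$ for all large $m$. Put $L_i=0.95\,s_{12^in}$ and $\eta_i=\P(|S_{12^in}/s_{12^in}-1|\ge1/20)$. The sets of blocks with indices in $(12^in,2\cdot12^in]$ are disjoint, so the strong law and the second Borel--Cantelli lemma give $\sum_i\eta_i<\infty$. By induction, $q_i\le1/50$ and $q_{i+1}\le0.42\,q_i+12\eta_i$. Hence $\sum_iq_i<\infty$.
\end{proof}

A family of pairs $(\P_R,\P_B)$ is \emph{uniform} if the distributions in it are uniformly integrable and $\mu_0$ is bounded away from $0$. A single pair forms a uniform family.

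\begin{lemma}\label{l:crit}
For every uniform family there is a $K\ge2$ with the following property. If $t\ge1$ and $Kt\le\mu_t<\infty$, then $M_t\ne0$, and blue or red wins according as $M_t$ is positive or negative. If $M_t>0$, then there is an $n$ such that
\begin{equation}\label{e:cert}
q(n)\le1/100\quad\text{and}\quad\P\big(|S_m-m\mu_0|\ge m\mu_0/100\big)\le10^{-4}\ \text{ for all }m\ge n.
\end{equation}
\end{lemma}

\begin{proof}
Put $\ell=\mu_t/t$ and $n=\lceil t\sqrt\ell/\mu_0\rceil$. All asymptotics are as $\ell\to\infty$, uniformly over the family. In particular $n\to\infty$, and the second part of~\eqref{e:cert} follows from the weak law of large numbers.

Let $W$ consist of the blocks $0,\dots,n-1$, and $W'$ of the next $n$ blocks. With probability $1-o(1)$, both have length $(1+o(1))t\sqrt\ell$. The expected number of their boundary-points that survive until time $t$ is $(4n+1)\mu_0/\mu_t=o(1)$. So with probability $1-o(1)$, the colouring $\Delta_t$ gives a single colour to $W\cup W'$.

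Erode the half-line running rightwards from the left end of $W$, and the half-line running leftwards from the right end of $W$. Let $p$ and $p'$ be their endpoints at time $t$. By~\eqref{e:erode}, with probability $1-o(1)$ these lie within $|W|/10$ of their starting points. By Lemma~\ref{l:shield}, the word $[p,p']$ then coalesces on its own into one interval, of the colour that it has in $\Delta_t$. This interval is too long to be recoloured inside $W$. The same applies to $W'$.

So with probability $1-o(1)$, both $W$ and $W'$ are good for the colour that $\Delta_t$ gives to block $0$. The two words are independent and identically distributed, and no word is good for both colours. Hence there is one colour for which $W$ is good with probability $1-o(1)$. If this colour is blue, then~\eqref{e:cert} holds, blue wins by Corollary~\ref{c:win}, and $M_t=(1-o(1))\mu_0$ by uniform integrability. The other case is symmetric.
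\end{proof}

\section{The interchange argument}\label{s:int}

Fix a time $T$. Suppose that two colourings $\Delta^+$ and $\Delta^-$ agree outside an interval $(p,p')$, on which $\Delta^+$ is blue and $\Delta^-$ is red. Erode the half-line to the left of $p$ and the half-line to the right of $p'$, regarding $p$ and $p'$ as their endpoints. The \emph{patch} at time $t$ is the interval between the two current endpoints, and $G_t$ denotes its length. Thus a jump of either half-line at time $\tau$ adds $\tau$ to the length of the patch.

The patch is \emph{exposed} when the first intervals of the two half-lines have the same colour. It \emph{dies} at the first time $t$ at which it is exposed and $G_t\le t$. Its \emph{yield} is $G_T$ if it is alive at time $T$, and $0$ otherwise.

The following lemma is an exact form of the comparison principle in~\cite[Lemma~6.1]{BBLN}.

\begin{lemma}\label{l:patch}
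While the patch is alive, $\Delta^+_t$ and $\Delta^-_t$ agree with the eroding half-lines outside the patch, and are respectively blue and red on it. After it dies, they coincide. In particular, the yield is the excess of blue length in $\Delta_T^+$ over $\Delta_T^-$. For fixed half-lines, the yield is a non-decreasing function of the initial length of the patch.
\end{lemma}

\begin{proof}
Between two barriers there are finitely many recolourings, and we argue by induction on these. A recolouring that involves neither end of the patch takes place in both colourings.

Suppose that the first interval $I$ of one of the half-lines has length $t$ at time $t$. In one colouring, $I$ and the patch have opposite colours, so $I$ is recoloured and takes the colour of the patch. In the other, $I$ and the patch already lie in one interval of length greater than $t$, and nothing happens. Thus $I$ joins the patch.

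The only other possibility is that the patch itself is recoloured. The patch is an interval of one of the two colourings precisely when it is exposed. It is then recoloured when $G_t=t$, after which the colourings agree.

Finally, the jumps do not depend on the initial length of the patch. Increasing that length therefore increases $G_t$ and can only delay the death of the patch.
\end{proof}

For $X,Y\in\{R,B\}$ and $t\le T$, let $J_t^{XY}(a)$ be the expected yield of a patch that has length $a$ at time $t$, in the following environment. Its half-lines are independent, have types $X$ and $Y$, and are conditioned not to have jumped by time $t$. They are coloured so that the patch is exposed if and only if $X\ne Y$. Since a jump changes both type and colour, the patch is exposed at later times exactly when the two types differ. Hence the two types and the length of the patch form a Markov process, governed by~\eqref{e:rates}. We write $J_t(a)=\max_{X,Y}J_t^{XY}(a)$. All these functions are non-decreasing in $a$, and they depend on $T$.

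We now relate patches to $M_T$. Take a block consisting of a red interval of length $x$ and a blue interval of length $y\ne x$. Place it between two independent half-lines of type $R$, the left one starting with blue and the right one starting with red. Let $\Xi(x,y)$ be the expected excess of blue at time $T$ over the same configuration with the whole block painted red. Applying Lemma~\ref{l:patch} to each of the two intervals of the block, we get
\begin{equation}\label{e:Xi}
0\le\Xi(x,y)\le J_0^{RR}(x+y).
\end{equation}
Set $\Phi(x,y)=\Xi(x,y)-\Xi(y,x)$.

\begin{lemma}\label{l:swap}
We have $M_T=\E\,\Phi(R,B)$. Equivalently,
\begin{equation}\label{e:lin}
M_T=\int\Psi(x)\,(\P_R-\P_B)(dx),\quad\text{where}\quad\Psi(x)=\E J_0^{RR}(x+B)-2J_0^{RB}(x).
\end{equation}
\end{lemma}

\begin{proof}
To \emph{interchange} a block is to interchange its two lengths, keeping red on the left. This does not move the ends of the block. Let $\Delta^{(k)}$ be obtained from $\Delta$ by interchanging every block of index less than $k$. Let $f(i,k)$ be the excess of blue within block $i$, at time $T$, in $\Delta^{(k)}$ over $\Delta^{(k+1)}$.

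The colourings $\Delta^{(0)}$ and $\Delta^{(1)}$ differ only in block $0$, and its surroundings are exactly those in the definition of $\Xi$. Thus $\sum_i\E f(i,0)=\E\,\Phi(R,B)$. Also $\sum_i\E|f(i,0)|<\infty$, since the difference is confined between two barriers.

By shift-invariance, $\sum_i\E f(i,0)=\sum_k\E f(0,k)$. The sum $\sum_kf(0,k)$ telescopes to the excess of blue within block $0$, at time $T$, in $\Delta$ over the colouring in which every block has been interchanged. Reflecting the latter colouring and reversing its colours produces a copy of $\Delta$. Its expected blue length in block $0$ is therefore the expected red length for $\Delta$. This proves that $M_T=\E\,\Phi(R,B)$.

As $\Phi$ is antisymmetric, $\int\E\,\Phi(x,B)\,\P_B(dx)=0$. So it remains to show that $\E\,\Phi(x,B)=\Psi(x)$. Taking the interval of length $x$ as the patch, we find that
\[
J_0^{RR}(x+B)-\Xi(x,B)\quad\text{and}\quad\Xi(B,x)
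\]
have expectations $J_0^{RB}(x)$ and $J_0^{BR}(x)=J_0^{RB}(x)$ respectively. This gives~\eqref{e:lin}.
\end{proof}

For $a>0$, define
\[
\Gamma(x,a,y)=\Xi(x,y+a)-\Xi(x+a,y).
\]
This is the expected yield of a patch of length $a$ that lies between a red interval of length $x$ and a blue interval of length $y$, with half-lines of type $R$ beyond these. We set $\Gamma(x,0,y)=0$. Note that
\begin{equation}\label{e:PhiGamma}
\Phi(x,y)=\Gamma(x,y-x,x)\qquad\text{for }x<y.
\end{equation}

\begin{lemma}\label{l:Gamma}
The function $\Gamma(x,a,y)$ is non-negative and non-decreasing in $a$. If $x\le y<x+a$, $y\le T$ and $\mu_T<\infty$, then
\[
\Gamma(x,a,y)\ge\theta_R(y)^2J_y^{RR}(x+y).
\]
\end{lemma}

\begin{proof}
The first assertion follows from Lemma~\ref{l:patch}. With probability $\theta_R(y)^2$, neither of the two outer half-lines jumps by time $y$. On this event, the patch absorbs its red neighbour at time $x$ and its blue neighbour at time $y$. It does not die in between, because its length is then $x+a>y$. At time $y$ it has length at least $x+y$, and it lies between two half-lines of type $R$ that have not jumped.
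\end{proof}

\section{The folding argument}\label{s:fold}

In this section we show that the expected yield of a patch is large if the contest is still undecided at time $T$. Fix a uniform family and a constant $K\ge2$, and assume that
\begin{equation}\label{e:stand}
\mu_t\le Kt\qquad\text{for all }1\le t\le T.
\end{equation}
Positive constants $c$ and $C$ may change from line to line. They depend on the family, on $K$ and on any parameters shown as subscripts, but never on $T$. By~\eqref{e:erode}, the length discarded by a half-line up to a time $u\in[1,T]$ has second moment at most $Cu^2$.

The argument rests on an exact identity for
\[
V(t)=\frac{\E J_t^{BB}(R^t)+\E J_t^{RR}(B^t)}{\mu_t}.
\]
Imagine reversing all the colours to the left of a point, and plotting the amount of blue at time $T$ as this point moves through the boundary-points of $\Delta_t$. The plot is a zigzag whose total variation per unit length is $V(t)$, and each recolouring removes one of its folds.

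\begin{lemma}\label{l:fold}
For $0\le t\le T$,
\begin{equation}\label{e:fold}
V(t)=1+2\int_t^T\frac{J_\tau^{BB}(\tau)\,r(d\tau)+J_\tau^{RR}(\tau)\,b(d\tau)}{\mu_\tau}.
\end{equation}
\end{lemma}

\begin{proof}
For a boundary-point $p$ of $\Delta$, let $\Delta^p$ be obtained by reversing all the colours to the left of $p$; this deletes $p$. For $p<p'$, let $h(p,p')$ be the excess of blue in $\Delta^p_T$ over $\Delta_T^{p'}$. Clearly $h(p,p'')=h(p,p')+h(p',p'')$.

Suppose that $I=(p,p')$ is an interval of $\Delta_s$ for some $s\le T$. By Lemma~\ref{l:shield}, $\Delta^p_s$ and $\Delta_s^{p'}$ are obtained from $\Delta_s$ by reversing the colours to the left of $p$ and $p'$ respectively. So they differ exactly on $I$, which forms an unexposed patch. Let $g(I)\ge0$ be its yield. Then $h(p,p')=g(I)$ if $I$ is blue, and $h(p,p')=-g(I)$ if $I$ is red.

Hence, when $I$ is recoloured and merges with its neighbours $I_-$ and $I_+$, we have
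\[
g(I_-\cup I\cup I_+)=g(I_-)-g(I)+g(I_+).
\]
(The overlaps studied in~\cite{BD} obey the same recursion.) The sum of $g$ over the current intervals therefore falls by $2g(I)$. At time $T$, every interval satisfies $g(I)=|I|$.

Now average over the line, using the facts listed in Section~\ref{s:pre}. The sum of $g$ per unit length is $V(t)$ at time $t$, and is $1$ at time $T$. A red interval recoloured at time $\tau$ has expected yield $J_\tau^{BB}(\tau)$, and a blue one has expected yield $J^{RR}_\tau(\tau)$. This gives~\eqref{e:fold}.
\end{proof}

To use~\eqref{e:fold}, we must compare the yield of a typical interval with that of a shortest one. The next lemma shows that very long intervals occupy little of the line.

\begin{lemma}\label{l:UI}
There is a function $\eps(A)$, independent of $T$ and tending to $0$ as $A\to\infty$, such that for $1\le t\le T$,
\[
\E[R^t;R^t>At]+\E[B^t;B^t>At]\le\eps(A)\mu_t.
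\]
\end{lemma}

\begin{proof}
Put $L=At$. Let $f(x)=x^2$ for $x\le L$, and $f(x)=2Lx-L^2$ for $x>L$. Then $f(x+y)-f(x)-f(y)\le2xy$. So when an interval of length $\tau$ merges with neighbours of lengths $x,y>\tau$, the sum of $f$ over the intervals rises by at most $6xy$. The two neighbours are independent, with means at most $\mu_\tau$. Therefore
\[
\frac{\E f(R^t)+\E f(B^t)}{\mu_t}\le\frac{\E f(R)+\E f(B)}{\mu_0}+6\int_0^t\mu_\tau\,\nu(d\tau).
\]
The last term is at most $6\mu_t\le6Kt$, by~\eqref{e:mu}. Now divide by $L$. We have $f(x)/L\ge x$ for $x>L$, and $f(x)/L\le x\min\{x/A,2\}$ for all $x$. The result follows from the uniform integrability of $R$ and $B$.
\end{proof}

Next, we show that both colours are recoloured at a positive rate in every window of time.

\begin{lemma}\label{l:window}
For every $\delta\in(0,1)$, if $t\ge8K^2/\delta$ and $(1+\delta)t\le T$, then both $r$ and $b$ give mass at least $c_\delta$ to $(t,(1+\delta)t]$.
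\end{lemma}

\begin{proof}
By symmetry it suffices to treat $b$. Let $s=\delta t/(8K^2)\ge1$ and $s'=2Ks$, and write $\kappa=\theta_R/\theta_B$. By~\eqref{e:mu} and~\eqref{e:stand}, the function $\kappa$ varies by a factor of at most $C_\delta$ on $[s,(1+\delta)t]$.

An interval of $\Delta_s$ is a solid word, so $\P(R^s\in E)\le\alpha(E)/\kappa(s)$ for every set $E$. Markov's inequality gives $\P(s<R^s\le s')\ge1/2$. Arguing similarly for blue at time $s'$, we obtain
\begin{equation}\label{e:ab}
\alpha(s,s']\ge c_\delta\,\kappa(s)\qquad\text{and}\qquad\beta(s',2Ks']\ge c_\delta/\kappa(s).
\end{equation}

Consider concatenations $W_0W_1'W_1\cdots W_k'W_k$, where the $W_i$ are solid words with blue ends and lengths in $(s',2Ks']$, and the $W_i'$ are solid words with red ends and lengths in $(s,s']$. By Lemma~\ref{l:shield}, the interior points of each piece are deleted among themselves, and the two ends of each $W_i'$ are deleted together. So the concatenation is solid.

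Choose the lengths of the pieces independently according to the two measures in~\eqref{e:ab}, normalised to be probability measures. The first piece, and each further pair of pieces, adds between $s$ and $\delta t$ to the length. Hence the total length lies in $(t,(1+\delta)t]$ for some $k\le t/s+1$. The normalising factor for $k$ pairs is $\beta(s',2Ks']^{k+1}\alpha(s,s']^k$, and for these $k$ it is at least $c_\delta/\kappa(s)$.

Finally, the junctions between the pieces survive until time $s$. A word of length at most $2t$ has at most $2t/s+1$ points that do so, and hence arises from at most $2^{2t/s+1}\le C_\delta$ concatenations. It follows that $\beta(t,(1+\delta)t]\ge c_\delta/\kappa(s)$. As $b=\kappa\beta$, we are done.
\end{proof}

Write
\[
j(t)=\min\{J_t^{RR}(t),J_t^{BB}(t)\}/t.
\]

\begin{lemma}\label{l:harnack}
For every $A\ge1$ there is a $t_A$, independent of $T$, such that $J_u(Au)\le C_A\,t\,j(t)$ whenever $t\ge t_A$ and $2t\le u\le\min\{8t,T\}$.
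\end{lemma}

\begin{proof}
Divide $(t,u]$ into $N=\lceil8A\rceil+16$ equal windows, each of which is shorter than $t/2$. If $t_A$ is large, then Lemma~\ref{l:window} shows that $r$ and $b$ give mass at least $c_A$ to each window. Also $\nu(t,u]\le C$.

Start an unexposed patch of length $t$ at time $t$, and prescribe any two types for time $u$. With probability at least $c_A$, each half-line jumps exactly once in each of the first $N-1$ windows, and jumps once or not at all in the last window, so as to reach its prescribed type.

On this event, whenever the patch becomes exposed at a time $\tau$, its length is at least $\tau+t$. It then remains exposed for a time less than $t/2$ before $u$. So it is alive at time $u$, with length at least $2(N-1)t\ge Au$. The lemma follows from the Markov property and the monotonicity of $J$.
\end{proof}

We can now prove the main estimate.

\begin{proposition}\label{p:key}
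There is a $t_1$, independent of $T$, such that if $t_1\le t\le T/8$, then
\[
j(t)\ge c\log(T/t),\qquad\text{and}\qquad J_{2t}(a)\le Ca\,j(t)\ \text{ for all }a\ge2t.
\]
\end{proposition}

\begin{proof}
Let $\Lambda$ be the supremum of $J_u(a)/a$ over all $u\in[2t,T]$ and $a\ge u$. Since $J_u(a)\le a+CT$, both $\Lambda$ and $V(2t)$ are finite, and $J_u(a)/a\le C$ for $a\ge T$.

For $u\le a\le T$, run a patch of length $a$ from time $u$ to time $a$. Its length $G$ at time $a$ satisfies $G\ge a$ and $\E G^2\le Ca^2$. So for any $A_0\ge1$,
\[
J_u(a)\le J_a(A_0a)+\Lambda\,\E[G;G>A_0a]\le J_a(A_0a)+Ca\Lambda/A_0.
\]
Fixing $A_0$ large enough, we deduce that
\[
\Lambda\le C+2\sup_{2t\le u\le T}J_u(A_0u)/u.
\]

If $u\le8t$, then $J_u(A_0u)/u\le Cj(t)$ by Lemma~\ref{l:harnack}. If $u>8t$, then the same lemma gives $J_u(A_0u)\le C\tau j(\tau)$ for all $\tau\in(u/4,u/2]$. This window has $\nu$-measure at least $c$, and $\mu_\tau\le Ku$ on it. Restricting the integral in~\eqref{e:fold} to this window, we get $V(2t)\ge cJ_u(A_0u)/u$. Since $V\ge1$, it follows that
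\begin{equation}\label{e:Lam}
\Lambda\le C\big(V(2t)+j(t)\big).
\end{equation}

On the other hand, split the expectations defining $V(2t)$ according to whether the length exceeds $2At$. Lemmas~\ref{l:UI} and~\ref{l:harnack} give
\[
V(2t)\le\frac{J_{2t}(2At)}{2t}+\eps(A)\Lambda\le C_A\,j(t)+\eps(A)\Lambda.
\]
Fix $A$ so that $\eps(A)$ times the constant in~\eqref{e:Lam} is at most $1/2$, and take $t_1$ large in terms of $A_0$ and $A$. Then
\begin{equation}\label{e:Vj}
V(2t)\le Cj(t)\qquad\text{and}\qquad\Lambda\le Cj(t).
\end{equation}
This proves the second assertion.

As $V\ge1$, it also shows that $j\ge c$ throughout $[t_1,T/8]$. If $T\ge16t$, we substitute this bound into~\eqref{e:fold}, and use~\eqref{e:mu} and~\eqref{e:stand}, to get
\[
V(2t)\ge1+c\,\nu(2t,T/8]\ge1+c\log\frac{T}{8Kt}.
\]
Together with~\eqref{e:Vj} and the bound $j(t)\ge c$, this proves the first assertion.
\end{proof}

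\begin{corollary}\label{c:tie}
If $\P_R$ and $\P_B$ tie, then $J_t^{RR}(a)\to\infty$ as $T\to\infty$, for all $t\ge0$ and $a>0$.
\end{corollary}

\begin{proof}
By Lemma~\ref{l:crit}, there is a $K$ for which~\eqref{e:stand} holds for every $T$. By Lemma~\ref{l:window}, there is an $s\ge\max\{t,t_1\}$ with $r(s,u]>0$, where $u=s+a/2$. With a positive probability that does not depend on $T$, each half-line jumps exactly once in $(t,u]$, and does so in $(s,u]$. The patch has length greater than $u$ from the first of these jumps onwards, so it is alive and unexposed at time $u$. Hence $J_t^{RR}(a)$ is at least a fixed multiple of $j(u)$, which tends to infinity by Proposition~\ref{p:key}.
\end{proof}

\section{Proofs of the main results}\label{s:main}

In each proof, we show that $M_T\ge0$ for all $T$, which excludes a win for red. We then show that a tie would force $M_T\to\infty$, which is impossible because $M_T\le\mu_0$.

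By~\eqref{e:PhiGamma} and Lemma~\ref{l:Gamma}, the antisymmetric function $\Phi(x,y)$ is non-negative and non-decreasing in $y$ for $y>x$. Such functions are the test functions in Shanthikumar and Yao's bivariate characterisation of the hazard rate order~\cite{SY}. The first proof below is their interchange inequality, with the remainder term retained.

\begin{proof}[Proof of Theorem~\ref{t:hr}]
Write $\bar R(x)=\P(R>x)$ and $\bar B(x)=\P(B>x)$, and define
\[
\omega(dx)=\bar B(x)\,\P_R(dx)-\bar R(x)\,\P_B(dx).
\]
Condition~\eqref{e:hr} says that $\bar B(x)\P_R(x,y]\ge\bar R(x)\P_B(x,y]$ for $x\le y$. Summing over fine partitions, we see that $\omega$ is a non-negative measure. Its total mass is $\P(R<B)-\P(B<R)$. This is positive, because $\P_B$ stochastically dominates $\P_R$ and differs from it.

Let $\varphi_B(x)=\E[\Phi(x,B)\mid B>x]$ and $\varphi_R(x)=\E[\Phi(x,R)\mid R>x]$. By~\eqref{e:hr} and the monotonicity of $\Phi$, we have $\varphi_B(x)\ge\varphi_R(x)$ wherever $\bar R(x)>0$. Splitting the expectation in Lemma~\ref{l:swap} according to which of $R$ and $B$ is smaller, we get
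\[
M_T=\int\varphi_B\,\bar B\,d\P_R-\int\varphi_R\,\bar R\,d\P_B\ge\int\varphi_B\,d\omega\ge0.
\]
So red does not win.

Suppose that there is a tie. For each $x$ with $\bar B(x)>0$ and all $T\ge x$, Lemma~\ref{l:Gamma} gives $\varphi_B(x)\ge\theta_R(x)^2J_x^{RR}(2x)$. This tends to infinity with $T$, by Corollary~\ref{c:tie}. Fatou's lemma then gives $M_T\to\infty$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:stretch}]
Let $X$ and $X'$ be independent copies of $R$, both independent of $U$. Put $Z=\zeta(X,U)$ and $Z'=\zeta(X',U)$. The pairs $(X,X'+Z')$ and $(X',X+Z)$ are both distributed as $(R,B)$. By Lemma~\ref{l:swap} and the symmetry between $X$ and $X'$,
\[
M_T=\E\big[\Phi(X,X'+Z')+\Phi(X',X+Z);\,X<X'\big].
\]
When $X<X'$, we have $Z'\ge Z$, and so $\Phi(X,X'+Z')\ge\Phi(X,X'+Z)$. Moreover, directly from the definitions,
\[
\Phi(X,X'+Z)+\Phi(X',X+Z)=\Gamma(X,Z,X')+\Gamma(X',Z,X).
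\]
Hence
\[
M_T\ge\E\big[\Gamma(X,Z,X');\,X<X'\big]\ge0,
\]
and red does not win.

Since $\P_B\ne\P_R$, we have $\P(Z>0)>0$. Since $\P_R$ is non-atomic, $\P_R$-almost every $x$ satisfies $\P_R(x,x+a)>0$ for all $a>0$. So the event $\{X<X'<X+Z\}$ has positive probability. In a tie, $\Gamma(X,Z,X')\to\infty$ on this event, by Lemma~\ref{l:Gamma} and Corollary~\ref{c:tie}. Thus $M_T\to\infty$, a contradiction.
\end{proof}

\section{A comparison of nearly equal distributions}\label{s:near}

Let $F$ be the distribution of $5$ plus an exponential random variable of mean $1$. In this section we consider the uniform family of pairs
\[
\P_R=(1-\eta)F+\eta H_R,\qquad\P_B=(1-\eta)F+\eta H_B,
\]
where $0\le\eta\le1/2$, and $H_R$ and $H_B$ are non-atomic distributions on $[1,4]$. Take $K$ from Lemma~\ref{l:crit} and $t_1\ge50$ from Proposition~\ref{p:key}. All constants are now independent of $\eta$, $H_R$ and $H_B$. Define
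\[
T^*=\inf\{t\ge1:\mu_t\ge Kt\}.
\]

When $\eta=0$ there is a tie, so $\mu_t<Kt$ for all $t\ge1$. Up to time $8t_1$, the survival of the endpoint of a half-line depends only on the intervals before the first one longer than $8t_1$. Hence $\theta_R$ and $\theta_B$ converge uniformly on $[0,8t_1]$ as $\eta\to0$. We may therefore assume that $\eta$ is so small that $T^*>8t_1$.

Call a finite time $T$ \emph{admissible} if $8t_1\le T\le T^*$. Every admissible $T$ satisfies~\eqref{e:stand}, and we abbreviate $j(t_1)$ to $j$.

\begin{lemma}\label{l:pert}
For admissible $T$, for $0\le t\le4$ and for $X\in\{R,B\}$, we have
\begin{align}
J_t(a)&\le C(1+a)j&&\text{for }a>0,\label{e:p1}\\
J_0^{XX}(a+1)-J_0^{XX}(a)&\ge cj&&\text{for }0<a\le20,\label{e:p2}\\
|J_t^{XX}(a)-J_0^{XX}(a')|&\le C(\eta+|a-a'|)j&&\text{for }0<a,a'\le20.\label{e:p3}
\end{align}
Furthermore, if $M_T/j$ is bounded below by a positive constant over all admissible $T$, then~\eqref{e:cert} holds for some $n$, and blue wins.
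\end{lemma}

\begin{proof}
For~\eqref{e:p1}, run the patch until time $2t_1$, when its expected length is at most $a+C$, and apply Proposition~\ref{p:key}.

For~\eqref{e:p2}, note that $\nu(0,t_1]\le C$. A single interval is a solid word, so~\eqref{e:rates} gives $r,b\ge cF$ on $[0,t_1]$. Hence, with probability at least $c$, each half-line jumps exactly once by time $t_1$, the left one in $(t_1-a-1/2,\,t_1-a-1/4)$ and the right one in $(t_1-1/4,\,t_1)$. On this event, a patch of initial length $a$ dies between the two jumps. A patch of initial length $a+1$ is alive and unexposed at time $t_1$, and is longer than $t_1$. Since the second patch always yields at least as much as the first,~\eqref{e:p2} follows.

For~\eqref{e:p3}, note that $\theta_R(4),\theta_B(4)\ge1-\eta$, so $\nu(0,4]=O(\eta)$. With~\eqref{e:p1}, this shows that
\begin{equation}\label{e:early}
\text{paths with a jump by time $4$ contribute $O(\eta j)$ to $J_0^{XY}(a)$, for $a\le20$.}
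\end{equation}
Thus $J_t^{XX}(a)=J_0^{XX}(a)+O(\eta j)$.

Now take $X=R$, the other case being symmetric. Define $\Xi'$ in the same way as $\Xi$, but with half-lines of type $B$. If $R'$ is an independent copy of $R$, then
\[
J_0^{RR}(a)=\E\,\Xi'(R,R'+a)-\E\,\Xi'(R+a,R').
\]
As in~\eqref{e:Xi}, we have $0\le\Xi'(x,y)\le J_0^{BB}(x+y)\le C(1+x+y)j$. The distributions of $R+a$ and $R+a'$ differ by a signed measure $\sigma$ with $\int(1+x)\,|\sigma|(dx)\le C(\eta+|a-a'|)$. This proves~\eqref{e:p3}.

For the last assertion, recall that $j\ge c\log(T/t_1)$ and $M_T\le\mu_0$. So $T^*<\infty$. By continuity $\mu_{T^*}=KT^*$, and by hypothesis $M_{T^*}>0$. Now apply Lemma~\ref{l:crit}.
\end{proof}

By~\eqref{e:lin}, we have
\begin{equation}\label{e:lin2}
M_T=\eta\int\Psi\,d(H_R-H_B).
\end{equation}
Both remaining theorems come from estimating this integral.

The first estimate makes precise an idea from~\cite{BBLN}. An interval that is almost certain to be recoloured hands its length to the opponent, so it is better for it to be short. The second half of the proof, which inflates the mean, also follows the strategy of~\cite{BBLN}.

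\begin{proof}[Proof of Theorem~\ref{t:dom}]
Let $H_B$ be uniform on $[1,2]$ and $H_R$ uniform on $[3,4]$. Then $\P_R$ stochastically dominates $\P_B$ strictly. An exposed patch of length $x\le4$ dies unless there is a jump by time $4$, so $J_0^{RB}(x)=O(\eta j)$ by~\eqref{e:early}. For $x\in[1,2]$ and $x'\in[3,4]$, we therefore have
\[
\Psi(x')-\Psi(x)\ge\E\big[J_0^{RR}(x+B+1)-J_0^{RR}(x+B)\big]-C\eta j\ge(c-C\eta)j,
\]
using~\eqref{e:p2} on the event $\{B\le10\}$. Fix a small $\eta>0$. By~\eqref{e:lin2} and Lemma~\ref{l:pert}, blue wins, and~\eqref{e:cert} holds for some $n$.

It remains to increase the red mean. Let $\eps=10^{-6}\mu_0$, let $I$ be an integer with $I\eps>Q\mu_B$, and let $D$ be large in terms of $I$. Put $N_i=nD^{2i}$ for $1\le i\le I$. To each red length, and independently for each $i$, add $N_i$ with probability $\eps/N_i$. The new red distribution still dominates $\P_B$ strictly, and its mean exceeds $Q\mu_B$. The value of $q(n)$ rises by at most $I\eps/D$, so it remains at most $1/50$.

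For $m\ge n$, let $Z_i$ be the total length added to $m$ blocks in pieces of size $N_i$. Its mean is $\eps m$.
\begin{itemize}
\item If $N_i\ge Dm$, then $\P(Z_i\ne0)\le\eps/D$.
\item If $N_i\le m/D$, then $Z_i$ has variance at most $\eps m^2/D$.
\item At most one $i$ satisfies neither condition, and for it Markov's inequality gives $\P(Z_i\ge m\mu_0/100)\le10^{-4}$.
\end{itemize}
So if $D$ is large, then with probability at least $1-3\cdot10^{-4}$ the new length of $m$ blocks is within $3m\mu_0/100$ of
\[
s_m=m\mu_0+\eps m\,\big|\{i:N_i\le m/D\}\big|.
\]
Blue still wins, by Corollary~\ref{c:win}.
\end{proof}

For the second estimate, we concentrate $H_R$ and $H_B$ in a very short window. Their lengths then matter only when a short red interval is adjacent to a short blue one, and the longer of the two prevails. The contest thus reduces to a game of dice.

\begin{lemma}\label{l:dice}
Let $Y_R$ and $Y_B$ be independent non-atomic random variables on $[0,1]$ with $\P(Y_R<Y_B)>1/2$. Let $H_R$ and $H_B$ be the distributions of $1+\eta^2Y_R$ and $1+\eta^2Y_B$. Then blue wins for all sufficiently small $\eta>0$.
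\end{lemma}

\begin{proof}
We estimate the two terms of $\Psi(x)$ for $x\in[1,1+\eta^2]$.

The first term is
\[
(1-\eta)\int J_0^{RR}(x+y)\,F(dy)+\eta\int J_0^{RR}(x+y)\,H_B(dy).
\]
As $x$ ranges over $[1,1+\eta^2]$, the first integral varies by $O(\eta^2j)$, by~\eqref{e:p1} and the explicit form of $F$. The second integral varies by $O(\eta j)$, by~\eqref{e:p3}. So the first term of $\Psi$ is constant up to an error $O(\eta^2j)$.

For the second term, an exposed patch of length $x$ dies unless there is a jump by time $x$. Conditioning on the first jump gives
\[
J_0^{RB}(x)=\int_1^xe^{-\nu(0,\tau]}\big(J_\tau^{BB}(x+\tau)\,r(d\tau)+J_\tau^{RR}(x+\tau)\,b(d\tau)\big).
\]
Every solid word shorter than $3$ is a single interval. So on $[1,2]$, equation~\eqref{e:rates} gives $r=(1+O(\eta))\eta H_R$ and $b=(1+O(\eta))\eta H_B$. Using~\eqref{e:p1} and~\eqref{e:p3}, we obtain
\[
J_0^{RB}(x)=\eta H_R[1,x]\,J_0^{BB}(2)+\eta H_B[1,x]\,J_0^{RR}(2)+O(\eta^2j).
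\]

Write $\pi=\P(Y_R<Y_B)$. Each of the functions $H_R[1,x]$ and $H_B[1,x]$ has integral $1/2-\pi$ against $H_R-H_B$. Hence~\eqref{e:lin2} becomes
\[
M_T=\eta^2(2\pi-1)\big(J_0^{RR}(2)+J_0^{BB}(2)\big)+O(\eta^3j).
\]
By~\eqref{e:p2}, $J_0^{RR}(2)\ge cj$. So for small $\eta$, blue wins by Lemma~\ref{l:pert}.
\end{proof}

Every tournament can be realised by dice, as shown by Moon and Moser~\cite{MM}. We use the construction of McGarvey~\cite{McG}.

\begin{proof}[Proof of Theorem~\ref{t:tour}]
We may assume that $n\ge2$. For each pair in which $i$ beats $k$, take two rankings of $\{1,\dots,n\}$. The first places $i$ immediately above $k$. The second is the reverse of the first, except that $i$ is again above $k$. Every other pair is ranked in opposite ways by these two rankings.

Divide $[0,1]$ into equal slots, one for each ranking. Divide each slot into $n$ equal parts, and assign these to $1,\dots,n$ in the order of the ranking, with higher ranks further to the right. Let $Y_i$ be uniform on the union of the parts assigned to $i$, and take the $Y_i$ to be independent. Two of these variables that land in different slots are equally likely to be in either order. So $\P(Y_i>Y_k)>1/2$ whenever $i$ beats $k$.

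Let $\P_i=(1-\eta)F+\eta H_i$, where $H_i$ is the distribution of $1+\eta^2Y_i$. There are finitely many pairs, so Lemma~\ref{l:dice} applies to all of them once $\eta$ is small enough.
\end{proof}

\section{Conclusion}\label{s:conc}

Our conditions are sufficient but not necessary, and we do not have an explicit description of all winning pairs. Theorem~\ref{t:tour} shows that such a description must involve the two distributions jointly. We have also assumed that both distributions are non-atomic, whereas the model makes sense as soon as one of them is.

Our results locate the phase transition in one-parameter families that pass through a pair of equal distributions. They do not do so for a contest between distributions of different shapes. In particular, we have not settled the question from~\cite{BBLN} of whether there is a single transition when the red lengths are all $1$ and the blue lengths are uniform on $[0,1+\gamma]$.

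Finally, Proposition~\ref{p:key} gives only logarithmic growth of the expected yield, which is all that we needed. The calculation of Bray and Derrida~\cite{BD} suggests that in a tie the yield grows like $T^{0.399\ldots}$. It would be interesting to derive this exponent from the Markov process of Section~\ref{s:int}.

\end{document}
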